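# A short elementary proof that random linear codes are average-radius list-decodable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guruswami, Li and Singhal proved that a random linear code over $\mathbb F_q$ of rate $1-h_q(p)-\varepsilon$ is $(p,C_{p,q}/\varepsilon)$-average-radius list-decodable with probability at least $1-q^{-5n}$. We prove this from first principles, by one induction on the dimension of an affine subspace and one union bound. The proof uses no span-ball theorem, Ramsey-type lemma, polynomial method or threshold theorem. It also gives the analogous results for list recovery from errors and for the rank metric, which those authors raised as open problems.

## 1. Introduction

Write $|x|$ for the Hamming weight of $x\in\mathbb F_q^n$, and let
$$h_q(p)=p\log_q(q-1)-p\log_q p-(1-p)\log_q(1-p).$$
A code $\mathcal C\subseteq\mathbb F_q^n$ is *$(p,L)$-average-radius list-decodable* if
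$$\frac1{L+1}\sum_{i=0}^{L}|c_i-y|>pn$$
for every $y\in\mathbb F_q^n$ and all distinct $c_0,\dots,c_L\in\mathcal C$.

**Theorem 1.** For every prime power $q$ and every $p\in(0,1-1/q)$ there is $\delta=\delta(p,q)>0$, given in (2) below, with the following property. Let $K>0$ and $0<\varepsilon<1-h_q(p)$, and let
$$L=\left\lfloor q^{(K+3)/\delta}/\varepsilon\right\rfloor,\qquad n\ge L^2+L .$$
Then a uniformly random subspace $\mathcal C\subseteq\mathbb F_q^n$ of dimension $k\le(1-h_q(p)-\varepsilon)n$ is $(p,L)$-average-radius list-decodable with probability at least $1-q^{-Kn}$.

The case $K=5$ is the main theorem of Guruswami, Li and Singhal [GLS], with $C_{p,q}=q^{8/\delta}$.

### Previous results

For ordinary list decoding, Zyablov and Pinsker [ZP] obtained list size $q^{O(1/\varepsilon)}$, and Guruswami, Håstad and Kopparty [GHK] obtained $O_{p,q}(1/\varepsilon)$. Recently Yuan and Zhu [YZ] and Silas [S] proved the sharp bound $h_q(p)/\varepsilon+O_{p,q}(1)$. Kumar and Mon [KM] proved the uniform bound $O(qh_q(p)/\varepsilon)$ by a polynomial method with multiplicities.

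For average-radius list decoding with $q=2$, list size $h_2(p)/\varepsilon+O(1)$ was proved in [GLM+] by a potential-function argument specific to $\mathbb F_2$. For general $q$ we know of two proofs of an $O_{p,q}(1/\varepsilon)$ bound.

* The proof in [GLS] combines an entropy count for independent sets, a greedy-basis argument, and the span-ball theorem of [GHK]. The span-ball theorem carries most of the difficulty. It rests on a Ramsey-type theorem about increasing chains, proved using the Sauer–Shelah lemma, and on an estimate for sums of random points of a ball.
* The proof in [YZ] gives the much better leading constant $(q-1)h_q(p)/\ln q$. It uses the polynomial method of [KM], a random dimension reduction, and Rossman's threshold theorem. Its failure probability is $q^{-\Omega_{p,q,\varepsilon}(n)}$, so it does not give the bound $q^{-5n}$.

### What is new

Our contribution is the proof in Section 2, which quotes no outside result. Its new ingredient is Lemma 3, a moment bound for affine subspaces, proved by passing to a heaviest hyperplane. This one lemma replaces the span-ball theorem, the entropy count and the greedy-basis argument. Our constant has the same form as that of [GLS] and does not compete with that of [YZ]. Section 3, which is not needed for Theorem 1, applies the same lemma to two questions from [GLS].

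Several ideas are borrowed. The union bound over low-dimensional subspaces goes back to [ZP]. Summing the depths of points inside a ball is the "total deficit" of [GLS]. Lemma 2(c) is the classical Bhattacharyya bound. The dichotomy between short shifts, which are few, and long shifts, which make two balls nearly disjoint, appears in the treatment of ordinary list decoding in [YZ], which builds on [GHK].

## 2. Proof of Theorem 1

Put $M=q^{(h_q(p)+\varepsilon)n}\le q^n$. We use only one property of the random code: for every fixed subspace $U$ of dimension $d$,
$$\Pr[U\subseteq\mathcal C]\le M^{-d}.\tag{1}$$
Indeed, the probability is $\prod_{j=0}^{d-1}\frac{q^k-q^j}{q^n-q^j}\le q^{(k-n)d}$ if $d\le k$, and $0$ otherwise. (Codes defined by a uniformly random generator or parity-check matrix also satisfy (1), so the theorem holds for them too.)

### 2.1 Three estimates

Let $\nu$ be the distribution on $\mathbb F_q$ with $\nu(0)=1-p$ and $\nu(a)=p/(q-1)$ for $a\ne0$. For $x\in\mathbb F_q^n$ write $\nu(x)=\prod_i\nu(x_i)$. Set
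$$\lambda=\log_q\frac{(q-1)(1-p)}p,\qquad \beta=1-\Big(\sqrt{1-p}-\sqrt{p/(q-1)}\Big)^2 .$$
Since $0<p<1-1/q$, we have $\lambda>0$ and $0<\beta<1$. Let
$$\delta=\min\Big\{1,\ \frac p2\,\lambda,\ \frac p2\log_q\frac1\beta\Big\}.\tag{2}$$

Define the *depth* of $x$ to be
$$g(x)=\varepsilon+\lambda\Big(p-\frac{|x|}n\Big),\qquad\text{so that}\qquad q^{ng(x)}=M\nu(x).$$
The identity holds because $\nu(x)=(1-p)^nq^{-\lambda|x|}$ and $h_q(p)=\lambda p-\log_q(1-p)$. Let $B=\{x:g(x)>0\}$, a Hamming ball of radius about $(p+\varepsilon/\lambda)n$. Call a vector $u$ *short* if $|u|\le pn/2$.

**Lemma 2.**

* **(a)** $\sum_x q^{ng(x)}\le M$.
* **(b)** There are at most $Mq^{-\delta n}$ short vectors.
* **(c)** If $u$ is not short, there are at most $Mq^{-\delta n}$ points $x$ with $x\in B$ and $x+u\in B$.

*Proof.* Part (a) holds because $\nu$ is a probability distribution. A short vector has depth at least $\lambda p/2\ge\delta$, so (b) follows from (a).

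For (c), note that $\sum_{a\in\mathbb F_q}\sqrt{\nu(a)\nu(a+b)}$ equals $1$ if $b=0$ and $\beta$ if $b\neq0$. Since $M\nu>1$ on $B$, the number of points in question is at most
$$\sum_x M\sqrt{\nu(x)\nu(x+u)}=M\beta^{|u|}\le Mq^{-\delta n}.\qquad\square$$

### 2.2 The induction

A *flat* is a translate $A$ of a linear subspace, which we denote by $\operatorname{dir}A$. A *hyperplane* of $A$ is a subflat of dimension $\dim A-1$. Let $\mathcal A_d$ be the set of $d$-dimensional flats $A$ that are the affine hull of $A\cap B$. Define the *mass* $w$ and the *potential* $\Phi$ of a flat by
$$w(A)=\sum_{x\in A\cap B}g(x),\qquad \Phi(A)=\big(q+w(A)\big)^{\delta n}.$$

We build each flat from a heaviest hyperplane, so that its mass grows by a factor of at most $q$. Either this step adds at most $q-1$ points of $B$, which (a) pays for, or it involves a coincidence that is rare by (b) or (c). The potential is chosen to handle both cases at once.

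**Lemma 3.** For every $d\ge0$,
$$Z_d:=\sum_{A\in\mathcal A_d}\Phi(A)\le q^{2n+d^2}M^d .$$

*Proof.* For $t\geq 0$ we have $q^t\ge1+t\ln q\ge 1+(1-1/q)t$. Hence
$$z+(q-1)t\le z\,q^t\qquad\text{for all } z\ge q,\ t\ge0.\tag{3}$$
By (3), (a) and $\delta\le1$, we get $Z_0\le\sum_{x\in B}q^{n+ng(x)}\le q^nM\le q^{2n}$. It therefore suffices to prove $Z_d\le q^dMZ_{d-1}$ for $d\ge1$.

*Choosing a parent.* Let $A\in\mathcal A_d$. Choose a nonzero $v\in\operatorname{dir}A$, short if possible. Among the hyperplanes $H$ of $A$ with $v\notin\operatorname{dir}H$, choose one of largest mass, and call it the *parent* of $A$. The $q$ translates $H+av$, $a\in\mathbb F_q$, partition $A$, and none is heavier than $H$. Thus $0<w(A)\le q\,w(H)$, and so
$$\Phi(A)\le q^{\delta n}\,\Phi(H).\tag{4}$$

We claim that $H\in\mathcal A_{d-1}$. If not, the affine hull $F$ of the nonempty set $H\cap B$ has dimension at most $d-2$. Then $F+\mathbb F_qv$ is a proper subflat of $A$, so it misses some $x\in A\cap B$. Hence $v$ is not a direction of the affine hull of $F\cup\{x\}$, and this hull extends to a hyperplane $H'$ of $A$ with $v\notin\operatorname{dir}H'$. But $w(H')\ge w(H)+g(x)>w(H)$, a contradiction.

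*Summing over children.* Fix $H\in\mathcal A_{d-1}$, and divide the flats $A\in\mathcal A_d$ with parent $H$ into three classes.

1. *The vector $v$ chosen for $A$ is short.* Since $A=H+\mathbb F_qv$, by (b) there are at most $Mq^{-\delta n}$ such flats. By (4), their potentials sum to at most $M\Phi(H)$.

2. *The vector $v$ is not short, and some translate $H+av$ with $a\ne0$ contains two distinct points $x,x+u$ of $B$.* Then $u$ is a nonzero vector of $\operatorname{dir}H$, and it is not short, by the choice of $v$. The flat $A$ is the affine hull of $H\cup\{x\}$. There are at most $q^{d-1}-1$ choices of $u$, and by (c) at most $Mq^{-\delta n}$ choices of $x$ for each. By (4), these potentials sum to at most $(q^{d-1}-1)M\Phi(H)$.

3. *Neither of the above holds.* Then $A\setminus H$ contains at least one and at most $q-1$ points of $B$. Let $x$ be a deepest one. Then $A$ is the affine hull of $H\cup\{x\}$, and $w(A)\le w(H)+(q-1)g(x)$. By (3) and $\delta\le 1$, we have $\Phi(A)\le q^{ng(x)}\Phi(H)$. Summing over $x$ and using (a), these potentials sum to at most $M\Phi(H)$.

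The total is at most $(q^{d-1}+1)M\Phi(H)\le q^dM\Phi(H)$. Summing over $H$ gives $Z_d\le q^dMZ_{d-1}$. $\square$

### 2.3 The union bound

Suppose that distinct codewords $c_0,\dots,c_L$ have average distance at most $pn$ from some $y$. The points $x_i=c_i-y$ lie in one coset of $\mathcal C$, and their depths sum to at least $\varepsilon(L+1)$. By the choice of $L$,
$$\sum_{i=0}^{L}g(x_i)\ge q^{(K+3)/\delta}.\tag{5}$$
Discard the points outside $B$, which does not decrease the sum, and let $A$ be the affine hull of the rest. Then, for some $d\le L$,
$$A\in\mathcal A_d,\qquad \Phi(A)\ge q^{(K+3)n},\qquad \operatorname{dir}A\subseteq\mathcal C .$$
The first two conditions do not involve $\mathcal C$, and at most $Z_dq^{-(K+3)n}$ flats satisfy them. By (1), each of these flats satisfies the third with probability at most $M^{-d}$. By Lemma 3, the failure probability is at most
$$\sum_{d=0}^{L}Z_d\,q^{-(K+3)n}M^{-d}\le (L+1)\,q^{L^2-n}\,q^{-Kn}\le q^{-Kn},$$
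since $L+1\le q^L$ and $n\ge L^2+L$. This proves Theorem 1. $\blacksquare$

**Remark (size of the constant).** We have $\lambda p\le h_q(p)\le1$ and $\beta\ge qp/(q-1)\ge q^{-\lambda}$, so the minimum in (2) is its third term. Also $\ln(1/\beta)\ge1-\beta\ge(1-1/q-p)^2/(4(1-p))$. Therefore
$$C_{p,q}=q^{8/\delta}\le\exp\left(\frac{64\,(1-p)(\ln q)^2}{p\,(1-1/q-p)^2}\right).$$
This has the same form as the constant that [YZ] extract from the proof in [GLS].

## 3. Two further consequences

Lemma 3, and the argument from (5) onward, use the Hamming metric only through Lemma 2. They therefore prove the following statement verbatim.

**Proposition 4.** Let $0<\delta\le1$ and $1\le M\le q^n$. Let $g:\mathbb F_q^n\to\mathbb R$ be any function, let $B=\{g>0\}$, and declare any set of vectors to be short. Suppose that (a), (b) and (c) hold, and that the random subspace $\mathcal C$ satisfies (1). Let $K>0$, and let $L\geq 0$ be an integer with $n\ge L^2+L$. Then, with probability at least $1-q^{-Kn}$, no coset of $\mathcal C$ contains distinct points $x_0,\dots,x_L$ satisfying (5).

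The authors of [GLS] ask for average-radius versions of the list-recovery bounds of Doron, Mosheiff, Resch and Ribeiro [DMRR] and of the rank-metric theorem of Guruswami and Resch [GR]. We give such versions for list recovery from errors and for the rank metric. In each case it is enough to check (a)–(c).

### List recovery from errors

For a tuple $S=(S_1,\dots,S_n)$ of $\ell$-element subsets of $\mathbb F_q$, write $\Delta(x,S)=|\{i:x_i\notin S_i\}|$.

**Corollary 5.** Fix $q$, an integer $1\le\ell<q$, $p\in(0,1-\ell/q)$ and $K>0$, and let
$$h=p\log_q\frac{q-\ell}{p}+(1-p)\log_q\frac{\ell}{1-p}.$$
For $0<\varepsilon<1-h$ there is $L=O_{p,q,\ell,K}(1/\varepsilon)$ such that the following holds for all large $n$. With probability at least $1-q^{-Kn}$, a random linear code of dimension $k\le(1-h-\varepsilon)n$ satisfies
$$\frac1{L+1}\sum_{i=0}^L\Delta(c_i,S)>pn$$
for every $S$ and all distinct codewords $c_0,\dots,c_L$.

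*Proof.* Fix $S$. Let $\nu_i$ equal $(1-p)/\ell$ on $S_i$ and $p/(q-\ell)$ off $S_i$. Put $M=q^{(h+\varepsilon)n}$ and
$$\lambda=\log_q\frac{(q-\ell)(1-p)}{\ell p},\qquad \beta=1-\Big(\sqrt{(1-p)/\ell}-\sqrt{p/(q-\ell)}\Big)^2,$$
and define $\delta$ by (2). Let $g(x)=\varepsilon+\lambda(p-\Delta(x,S)/n)$. Then $q^{ng(x)}=M\prod_i\nu_i(x_i)$, which gives (a).

Call $u$ short if $S_i+u_i\ne S_i$ for at most $pn/2$ indices $i$. Fix $s\in\prod_iS_i$. Every short $u$ has $g(s+u)\ge\lambda p/2$, so (b) follows from (a).

For (c), observe that
$$\sum_a\sqrt{\nu_i(a)\nu_i(a+u_i)}=1-\frac12\sum_a\Big(\sqrt{\nu_i(a)}-\sqrt{\nu_i(a+u_i)}\Big)^2 .$$
This is always at most $1$. It is at most $\beta$ when $S_i+u_i\ne S_i$, because distinct sets of equal size have symmetric difference of size at least two. Thus (c) follows as in Lemma 2.

Apply Proposition 4 with $K+\ell$ in place of $K$ and $L=\lfloor q^{(K+\ell+3)/\delta}/\varepsilon\rfloor$. A union bound over the at most $q^{\ell n}$ tuples $S$ finishes the proof. $\square$

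### The rank metric

**Corollary 6.** Fix $q$, $p\in(0,1)$ and $K>0$. For $0<\varepsilon<(1-p)^2$ there is $L=O_{p,q,K}(1/\varepsilon)$ such that the following holds for all large $m$. With probability at least $1-q^{-Km^2}$, a random subspace of $\mathbb F_q^{m\times m}$ of dimension $k\le((1-p)^2-\varepsilon)m^2$ satisfies
$$\frac1{L+1}\sum_{i=0}^L\operatorname{rank}(c_i-y)>pm$$
for every matrix $y$ and all distinct codewords $c_0,\dots,c_L$.

*Proof.* Put $n=m^2$, $h=2p-p^2$, $M=q^{(h+\varepsilon)n}$ and $\delta=p(1-p)^2/16$. Let
$$g(x)=\frac\varepsilon2+2(1-p)\Big(p-\frac{\operatorname{rank}x}{m}\Big),$$
and call $u$ short if $\operatorname{rank}u\le pm/2$. We use the standard fact that $\mathbb F_q^a$ has at most $4q^{b(a-b)}$ subspaces of dimension $b$.

There are at most $4q^{t(2m-t)}$ matrices $x$ of rank $t$. For such $x$, concavity of $\rho\mapsto2\rho-\rho^2$ gives
$$t(2m-t)\le\big(h+\varepsilon/2-g(x)\big)n.\tag{6}$$
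Hence $\sum_xq^{ng(x)}\le4(m+1)q^{(h+\varepsilon/2)n}\le M$ for large $m$, which is (a). Short matrices have depth at least $p(1-p)\ge\delta$, which gives (b).

For (c), let $r$ be the largest rank occurring in $B$. Then $r/m<p+\varepsilon/(4(1-p))$, so $m-r\ge(1-p)m/2$. Suppose that $u$ is not short and that $x,x+u\in B$. Choose subspaces $P\subseteq\ker x$ and $Q\subseteq\ker(x+u)$ of dimension $m-r$. Let $j=\dim(P\cap Q)$ and $s=m-r-j$. For fixed $j$ we count as follows.

* Since $P\cap Q\subseteq\ker u$, there are at most $4q^{j(m-pm/2-j)}$ choices of $P\cap Q$.
* There are then at most $4q^{sr}$ choices for each of $P$ and $Q$.
* The map $x$ is $0$ on $P$ and $-u$ on $Q$, and $P+Q$ has codimension $r-s$. This leaves at most $q^{m(r-s)}$ choices of $x$.

The product of these bounds is $64\,q^{\,r(2m-r)-s^2-jpm/2}$. By (6) we have $r(2m-r)\le(h+\varepsilon/2)n$. Moreover,
$$s^2+\frac{jpm}2\ge\frac p2(s^2+j^2)\ge\frac p4(m-r)^2\ge\delta n .$$
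Summing over $j$, the number of matrices $x$ is at most $64(m+1)q^{(h+\varepsilon/2-\delta)n}\le Mq^{-\delta n}$ for large $m$. This is (c).

Apply Proposition 4 with $L=\lfloor 2q^{(K+3)/\delta}/\varepsilon\rfloor$. $\square$
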